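\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ux}{\underline{x}}

\title{A short proof of the uniqueness of the Pizzetti integral in superspace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Bie, Eelbode and Sommen [J. Phys. A: Math. Theor. 42 (2009) 245204] characterized the Pizzetti integral as the only normalized $SO(m)\times Sp(2n)$-invariant integral over the supersphere for which spherical harmonics of different degree are orthogonal. This theorem is proven here from the product rule for the Laplace operator alone, and the invariance hypothesis turns out to be superfluous. A second short argument gives uniqueness up to a constant in every super-dimension. The decomposition of spherical harmonics under $SO(m)\times Sp(2n)$ and the number of invariant integrals, on which the original proof rested, are then obtained separately and without dimension formulae.
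\end{abstract}

\noindent
\textbf{Mathematics Subject Classification:} 58C50, 33C55

\section{Introduction}

A superspace carries $m$ commuting and $2n$ anti-commuting co-ordinates side by side. Integration on it is algebraic rather than measure-theoretic, so an integral over a subvariety has to be singled out by its formal properties. The basic example is the supersphere. De Bie and Sommen \cite{DBS} defined an integral over it by inserting the super-dimension $M=m-2n$ in Pizzetti's formula \cite{Piz} for the ordinary sphere, and showed that it leads back to the Berezin integral.

De Bie, Eelbode and Sommen \cite[Theorem 9]{DES} proved that for $M\notin-2\mN$ this integral is determined by four properties: compatibility with the equation of the supersphere, invariance under $SO(m)\times Sp(2n)$, orthogonality of spherical harmonics of different degree, and a normalization. Starting from the Fischer decomposition in superspace, they split the spherical harmonics into irreducible pieces, classify all invariant integrals by Schur's lemma and projection operators, and finally impose orthogonality. Coulembier, De Bie and Sommen \cite[section 5.3]{CDS} treated $M\in-2\mN$, again by classifying the invariant integrals first. Coulembier \cite[Theorem 4.1]{Cou} gave a different characterization, by $\mathfrak{osp}(m|2n)$-invariance, where a differential equation determines an unknown density.

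In this paper orthogonality is imposed first, and no classification is then needed. Orthogonality to the constants says that the integral kills every spherical harmonic of positive degree. That this determines the integral could be read off from the Fischer decomposition, as is done for the ordinary sphere in \cite[section 4]{DBS}. We avoid that decomposition as well. Modulo the equation of the supersphere, the harmonic polynomials are stable under multiplication by the co-ordinates, so they exhaust all polynomials. This takes a few lines, using the three-term relation familiar from classical spherical harmonics. When $M\in-2\mN$ we argue differently: a Grassmann monomial times a bosonic harmonic is always a product of two spherical harmonics, and orthogonality leaves only a two-term recursion to solve. Neither uniqueness proof involves a group.

Section 2 contains the definitions and the product rule. Section 3 proves the theorem of \cite{DES}; these two sections rely on no outside result. Section 4 deals with general super-dimension. Sections 5 and 6, which are not needed for uniqueness, give short proofs of the two structure theorems \cite[Theorems 4 and 5]{DES}.

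\section{The Laplace operator in superspace}

Let $\cP=\mR[x_1,\ldots,x_m]\otimes\Lambda_{2n}$, where $\Lambda_{2n}$ is the Grassmann algebra on $\theta_1,\ldots,\theta_{2n}$. We put $M=m-2n$ and $\mN=\{0,1,2,\ldots\}$, and we assume $m\geq1$, which is automatic if $M\notin-2\mN$. With $\eta_j=\theta_{2j-1}\theta_{2j}$ and the sign conventions of \cite{DES}, define
\begin{align*}
\ux^2&=-\sum_{i=1}^m x_i^2, & \theta^2&=\sum_{j=1}^n\eta_j, & x^2&=\ux^2+\theta^2,\\
\Delta_b&=-\sum_{i=1}^m\partial_{x_i}^2, & \Delta_f&=4\sum_{j=1}^n\partial_{\theta_{2j-1}}\partial_{\theta_{2j}}, & \Delta&=\Delta_b+\Delta_f.
\end{align*}
Thus $\Delta\eta_j=-4$ and $\Delta x^2=2M$. The group $G=SO(m)\times Sp(2n)$ acts on $\cP$ by linear substitutions. It fixes $\ux^2$ and $\theta^2$ and commutes with $\Delta_b$ and $\Delta_f$.

Let $\cP_k$ be the space of homogeneous polynomials of degree $k$. The spherical harmonics of degree $k$ form the space $\cH_k=\cP_k\cap\ker\Delta$, with $\cH_k=0$ for $k<0$. We write $\cH_k^b$ and $\cH_k^f$ for those involving only the $x_i$, respectively only the $\theta_j$, and $\cH_k\cH_l$ for the span of the products.

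If $f$ has parity $|f|$ in the $\theta_j$, the product rule reads
\begin{equation}\label{leibniz}
\begin{split}
\Delta(fg)={}&(\Delta f)g+f\Delta g-2\sum_{i=1}^m\partial_{x_i}f\,\partial_{x_i}g\\
&+4(-1)^{|f|}\sum_{j=1}^n\left(\partial_{\theta_{2j-1}}f\,\partial_{\theta_{2j}}g-\partial_{\theta_{2j}}f\,\partial_{\theta_{2j-1}}g\right).
\end{split}
\end{equation}
We need two consequences.

\begin{lemma}\label{basic}
For all $k,l\in\mN$ and $R\in\cP_k$ one has
\begin{align}
\Delta(x^2R)&=(2M+4k)R+x^2\Delta R,\label{comm}\\
\Delta(\cH_k\cH_l)&\subseteq\cH_{k-1}\cH_{l-1}.\label{prod}
\end{align}
\end{lemma}

\begin{proof}
For $f=x^2$ and $g=R$, the cross terms in (\ref{leibniz}) add up to $4(\sum x_i\partial_{x_i}+\sum\theta_j\partial_{\theta_j})R=4kR$. This gives (\ref{comm}). Formula (\ref{prod}) follows from (\ref{leibniz}) because the even part, the odd part and the partial derivatives of a harmonic polynomial are harmonic.
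\end{proof}

\section{Uniqueness of the Pizzetti integral}

The supersphere has the equation $x^2=-1$. We consider the following properties of a linear functional $T:\cP\to\mR$:
\begin{itemize}
\item[(P1)] $T(x^2f)=-T(f)$ for all $f\in\cP$;
\item[(P2)] $T(f(g\cdot x))=T(f(x))$ for all $f\in\cP$ and $g\in G$;
\item[(P3)] $T(\cH_k\cH_l)=0$ whenever $k\neq l$;
\item[(P4)] $T(1)=2\pi^{M/2}/\Gamma(M/2)$.
\end{itemize}

\begin{definition}
The Pizzetti integral is the functional
\[
\int_{SS}R=\sum_{t=0}^\infty c_t\,(\Delta^tR)(0),\qquad c_t=(-1)^t\frac{2\pi^{M/2}}{4^t\,t!\,\Gamma(t+M/2)},
\]
where $1/\Gamma$ is zero at the poles of $\Gamma$.
\end{definition}

The next lemma and its argument are due to De Bie and Sommen \cite{DBS}. We give the proof in full.

\begin{lemma}\label{exist}
For every $M$, the Pizzetti integral satisfies (P1)--(P4).
\end{lemma}

\begin{proof}
(P4) is clear, and (P2) holds because $G$ commutes with $\Delta$ and preserves constant terms. By (\ref{prod}) we have $\Delta^t(\cH_k\cH_l)\subseteq\cH_{k-t}\cH_{l-t}$. Elements of this space have no constant term unless $k=l=t$, which gives (P3).

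Both sides of (P1) vanish on homogeneous polynomials of odd degree. For $R\in\cP_{2t}$, repeated use of (\ref{comm}) yields
\[
\Delta^{t+1}(x^2R)=\sum_{i=0}^t(2M+8i)\,\Delta^tR=4(t+1)(t+M/2)\,\Delta^tR.
\]
As $4(t+1)(t+M/2)\,c_{t+1}=-c_t$, property (P1) follows.
\end{proof}

Uniqueness comes from the following observation.

\begin{lemma}\label{span}
If $M\notin-2\mN$, then $\cP=(x^2+1)\cP+\sum_k\cH_k$.
\end{lemma}

\begin{proof}
The right-hand side $V$ contains $1$, so it suffices to show that $yV\subseteq V$ for each of the $m+2n$ variables $y$. This is clear on $(x^2+1)\cP$ and on $\cH_0$. Let $h\in\cH_k$ with $k\geq1$. Since $y\in\cH_1$, formula (\ref{prod}) shows that
\[
h'=\frac{\Delta(yh)}{2M+4(k-1)}\in\cH_{k-1},
\]
the denominator being non-zero by assumption. By (\ref{comm}), $yh-x^2h'\in\cH_{k+1}$. Hence
\[
yh=(yh-x^2h')-h'+(x^2+1)h'\in V.\qedhere
\]
\end{proof}

We arrive at \cite[Theorem 9]{DES}, with one hypothesis fewer.

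\begin{theorem}\label{main}
If $M\notin-2\mN$, the Pizzetti integral is the only linear functional on $\cP$ satisfying (P1)--(P4). It is already the only one satisfying (P1), (P3) and (P4).
\end{theorem}

\begin{proof}
The Pizzetti integral has all four properties by lemma \ref{exist}. A functional $T$ with (P1) and (P3) vanishes on $(x^2+1)\cP$ and on $\cH_k=\cH_k\cH_0$ for every $k>0$. By lemma \ref{span} it is determined by $T(1)$.
\end{proof}

\section{The case of general super-dimension}

For $M\in-2\mN$ one has $\int_{SS}1=0$, and the Fischer decomposition in superspace breaks down (see \cite{LS}). The bosonic one is unaffected. Put
\[
\cK=\bigoplus_{p\geq0}\cH_p^b\otimes\Lambda_{2n}.
\]
The first statement below is classical. The second is a polynomial counterpart of the elimination of the radial variable in \cite{Cou}.

\begin{lemma}\label{gauss}
Every $F\in\cP$ is in a unique way a finite sum $\sum_j\ux^{2j}F_j$ with $F_j\in\cK$. Moreover,
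\[
\cP=\cK\oplus(x^2+1)\cP.
\]
\end{lemma}

\begin{proof}
Give $\mR[x_1,\ldots,x_m]$ the inner product $\langle x^\alpha,x^\beta\rangle=\alpha!\,\delta_{\alpha\beta}$. Then $\Delta_b$ is the adjoint of multiplication by $\ux^2$. So a homogeneous polynomial is uniquely the sum of a harmonic one and a multiple of $\ux^2$. Induction on the degree, followed by tensoring with $\Lambda_{2n}$, proves the first statement.

Modulo $x^2+1$ we may replace $\ux^2$ by $-1-\theta^2$, and multiplication by this element preserves $\cK$. Hence $\cP=\cK+(x^2+1)\cP$. If the expansion of $F\neq0$ has top term $\ux^{2j}F_j$, then that of $(x^2+1)F$ has top term $\ux^{2j+2}F_j$. So $(x^2+1)F\notin\cK$, and the sum is direct.
\end{proof}

For $I\subseteq\{1,\ldots,n\}$ let $\eta_I=\prod_{i\in I}\eta_i$. We say that a polynomial \emph{avoids} $I$ if it involves none of the variables $\theta_{2i-1},\theta_{2i}$ with $i\in I$.

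\begin{lemma}\label{key}
Let $T$ satisfy (P3). If $g\in\cH_d$ avoids $I$ and $d>0$, then $T(\eta_Ig)=0$.
\end{lemma}

\begin{proof}
Put $\alpha=\prod_{i\in I}\theta_{2i-1}$ and $\beta=\prod_{i\in I}\theta_{2i}$. Both are harmonic, and so is $\beta g$, since all cross terms in (\ref{leibniz}) vanish. Hence $\eta_Ig=\pm\,\alpha\cdot\beta g\in\cH_{|I|}\cH_{|I|+d}$.
\end{proof}

The following theorem contains the uniqueness statements of both \cite{DES} and \cite{CDS}, again without (P2).

\begin{theorem}\label{general}
For all $m\geq1$ and $n\geq0$, the linear functionals on $\cP$ satisfying (P1) and (P3) are exactly the multiples of the Pizzetti integral.
\end{theorem}

\begin{proof}
Let $T$ satisfy (P1) and (P3). By lemma \ref{gauss}, it is determined by its values on the products $h\omega$, with $h\in\cH_p^b$ and $\omega$ a Grassmann monomial. Write $\omega=\eta_Iu$, where the monomial $u$ contains no complete pair $\theta_{2j-1},\theta_{2j}$ and avoids $I$. Then $hu$ is a spherical harmonic avoiding $I$. By lemma \ref{key}, $T(h\omega)=0$ unless $hu$ is constant. So $T$ is determined by the numbers $T(\eta_I)$.

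For $j\notin I$, the polynomial
\[
g=x^2-\sum_{i\in I}\eta_i+(M/2+|I|)\,\eta_j
\]
avoids $I$, and it lies in $\cH_2$ because $\Delta x^2=2M$ and $\Delta\eta_i=-4$. Since $\eta_I\eta_i=0$ for $i\in I$, lemma \ref{key} and (P1) give
\[
T(\eta_I)=(M/2+|I|)\,T(\eta_{I\cup\{j\}}).
\]
Thus $T$ is determined by the single number $T(\eta_1\cdots\eta_n)$. The Pizzetti integral satisfies (P1) and (P3), and its value on $\eta_1\cdots\eta_n$ is $c_n(-4)^nn!=2\pi^{M/2}/\Gamma(m/2)\neq0$. So $T$ is a multiple of it.
\end{proof}

\section{Spherical harmonics as $SO(m)\times Sp(2n)$-modules}

We now use two textbook facts, which are also taken as known in \cite{DES}.
\begin{itemize}
\item Each non-zero $\cH_p^b$ is an irreducible real $SO(m)$-module (see \cite{Vil}). Its dimension exceeds $1$ if $m\geq2$ and $p\geq1$. For $m=1$ only $\cH_0^b=\mR$ and $\cH_1^b=\mR x_1$ are non-zero.
\item One has the Lefschetz decomposition $\Lambda_{2n}=\bigoplus_{l+q\leq n}\theta^{2l}\cH_q^f$, and multiplication by $\theta^{2l}$ is injective on $\cH_q^f$ for $l+q\leq n$. For $q\leq n$ the $Sp(2n)$-module $\cH_q^f$ is absolutely irreducible, of dimension greater than $1$ if $q\geq1$ (see \cite[\S17.2]{FH}, \cite[\S5.5]{GW}).
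\end{itemize}
By Burnside's theorem, $Sp(2n)$ spans all endomorphisms of $\cH_q^f$. A $G$-submodule of $\cH_p^b\otimes\cH_q^f$ therefore has the form $U\otimes\cH_q^f$ with $U$ an $SO(m)$-submodule. Hence the non-zero summands of
\begin{equation}\label{K}
\cK=\bigoplus_{p\geq0}\ \bigoplus_{l+q\leq n}\cH_p^b\otimes\theta^{2l}\cH_q^f
\end{equation}
are irreducible under $G$.

Iterating the purely bosonic and purely fermionic cases of (\ref{comm}) gives, for $h\in\cH_p^b$ and $g\in\cH_q^f$,
\begin{equation}\label{radial}
\begin{split}
\Delta_b(\ux^{2j}h)&=4j(p+m/2+j-1)\,\ux^{2j-2}h,\\
\Delta_f(\theta^{2l}g)&=-4l(n-q-l+1)\,\theta^{2l-2}g.
\end{split}
\end{equation}
The next lemma transports (\ref{K}) to the spherical harmonics. It is a Cauchy--Kovalevskaya extension of Bessel type, a device known from Clifford analysis \cite{DSS} and developed in superspace in \cite{Guz}. A one-variable extension is used in the same spirit in \cite{Lav} to derive branching laws.

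\begin{lemma}\label{ck}
The map $F\mapsto F_0$ of lemma \ref{gauss} is a degree-preserving $G$-isomorphism from $\ker\Delta$ onto $\cK$. On $\cH_p^b\otimes\Lambda_{2n}$ its inverse is
\[
E=\sum_{j=0}^n\frac{(-1)^j\,\Gamma(p+m/2)}{4^j\,j!\,\Gamma(p+m/2+j)}\,\ux^{2j}\Delta_f^j.
\]
\end{lemma}

\begin{proof}
The map preserves degrees and commutes with $G$ by the uniqueness in lemma \ref{gauss}. Write $F_j=\sum_pF_{j,p}$ with $F_{j,p}\in\cH_p^b\otimes\Lambda_{2n}$. By (\ref{radial}) and the same uniqueness, $\Delta F=0$ if and only if
\[
4(j+1)(p+m/2+j)\,F_{j+1,p}=-\Delta_fF_{j,p}\qquad\text{for all }j,p.
\]
The coefficient on the left is positive and $\Delta_f^{n+1}=0$. So each $F_0\in\cK$ gives exactly one solution, namely $EF_0$.
\end{proof}

We obtain \cite[Theorem 4]{DES}, where the terms with $l=0$ are listed separately.

\begin{theorem}\label{decomp}
For all $m\geq1$ one has
\[
\cH_k=\bigoplus_{\substack{2l+p+q=k\\ l+q\leq n}}f_{l,p,q}\,\cH_p^b\otimes\cH_q^f,\qquad
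f_{l,p,q}=\sum_{i=0}^l\binom{l}{i}\frac{(n-q-i)!}{\Gamma(m/2+p+l-i)}\,\ux^{2l-2i}\theta^{2i},
\]
and each non-zero summand is irreducible under $G$.
\end{theorem}

\begin{proof}
Apply $E$ to the part of degree $k$ in (\ref{K}). For $h\in\cH_p^b$, $g\in\cH_q^f$ and $j\leq l$, formula (\ref{radial}) gives
\[
\Delta_f^j(\theta^{2l}g)=(-4)^j\frac{l!}{(l-j)!}\,\frac{(n-q-l+j)!}{(n-q-l)!}\,\theta^{2l-2j}g,
\]
while higher powers of $\Delta_f$ give zero. Putting $i=l-j$, we find
\[
E(h\,\theta^{2l}g)=\frac{\Gamma(p+m/2)}{(n-q-l)!}\,f_{l,p,q}\,hg.\qedhere
\]
\end{proof}

\begin{remark}
Let $\mE_b$ and $\mE_f$ measure the bosonic and fermionic degree. By (\ref{radial}), the operators $\ux^2\Delta_b-\mE_b(\mE_b+m-2)$ and $\theta^2\Delta_f-\mE_f(\mE_f-2n-2)$ act on the summand $(l,p,q)$ as the scalars $-p(p+m-2)$ and $-q(q-2n-2)$. For $m\geq2$ these scalars determine $p$ and $q$. Lagrange interpolation in the two operators then gives the projections onto the summands of $\cH_k$, which are the operators $\mathbb{Q}^k_{r,s}$ of \cite{DES}.
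\end{remark}

\section{The space of invariant integrals}

Dropping orthogonality instead of invariance, we recover \cite[Theorem 5]{DES} for every super-dimension.

\begin{theorem}\label{count}
If $m\geq2$, the linear functionals satisfying (P1) and (P2) form a space of dimension $n+1$. The values $T(\theta^{2l})$, $0\leq l\leq n$, can be chosen freely and determine $T$.
\end{theorem}

\begin{proof}
Both summands of $\cP=\cK\oplus(x^2+1)\cP$ are $G$-stable. So restriction identifies these functionals with the $G$-invariant functionals on $\cK$. An invariant functional has an invariant kernel, hence vanishes on every summand of (\ref{K}) of dimension greater than $1$. The remaining summands are the $n+1$ lines $\mR\theta^{2l}$, on which $G$ acts trivially.
\end{proof}

\begin{remark}
The condition $m\geq2$ is not stated in \cite[Theorem 5]{DES}, but it is needed. For $m=1$ the group $SO(1)$ is trivial, the lines $\mR x_1\theta^{2l}$ also contribute, and the same proof gives dimension $2n+2$. Theorems \ref{main}, \ref{general} and \ref{decomp} include the case $m=1$.
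\end{remark}

\end{document}
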